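\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathrm E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cI}{\mathcal I}
\newcommand{\De}{\varDelta}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathbf e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Facts}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Finite monodromy for integrals of Selberg type]
{The finite monodromy groups of hypergeometric integrals of Selberg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
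We study Schwarz's problem for the $n$-fold integrals of Selberg type with
$m$ points, that is, the problem of deciding when their monodromy group is
finite and irreducible. We assume the usual non-resonance condition on the
exponent of the discriminant. For $m\ge4$ and $n\ge2$, we prove that this
never happens. For $m=3$, the case of the Dotsenko--Fateev integrals, we give
a criterion for every $n$ and the complete list for $n\ge60$. The list
consists of two infinite series. The proofs use the intersection form of
twisted cycles and an average over Galois conjugates.
\end{abstract}
\maketitle

\section{Introduction}
The hypergeometric integral of Selberg type in $x=(x_1,\dots,x_m)$, $m\ge3$,
with complex parameters $a=(a_1,\dots,a_m)$ and $\rho$ is
\begin{equation}\label{eq:int}
\int_\De u(t,x)\,dt_1\wedge\cdots\wedge dt_n,\qquad
u(t,x)=\prod_{i=1}^n\prod_{l=1}^m(t_i-x_l)^{a_l}
\prod_{1\le i<j\le n}(t_i-t_j)^{2\rho},
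\end{equation}
where $\De$ is a twisted cycle. For $n=1$ it is Gauss's function if $m=3$, and
Lauricella's $F_D$ if $m\ge4$. In general such integrals solve a
Knizhnik--Zamolodchikov equation for $\mathfrak{sl}_2$ of rank
$\binom{n+m-2}{n}$ in $m-2$ essential variables; see \cite{Ao} and \cite{SV}.
For $m=3$ they are the integrals of Dotsenko and Fateev \cite{DF} with one kind
of screening variable. Their monodromy representation $\cM_n(a,\rho)$ is the
colored Lawrence representation of the pure braid group. We assume throughout
that
\begin{equation}\label{eq:rho}
\rho,\ 2\rho,\ \dots,\ n\rho\notin\Z .
\end{equation}
Without this condition the connection formula (\ref{eq:racah}) degenerates.
For instance, $\rho=0$ gives symmetric powers of the case $n=1$.

In this paper, we ask when $\cM_n(a,\rho)$ is irreducible with finite image,
so that all the integrals are algebraic functions. For $m=3$, we give a
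necessary and sufficient condition in terms of $n$ products of sines; see
Theorem \ref{th:criterion}. For $n\ge60$ we find all parameters satisfying it;
see Theorem \ref{th:list}. They form two series, which contain the primitive
groups $PSL_2(\F_p)$ in rank $(p+1)/2$; see Remark \ref{rem:weil}. For $m\ge4$,
we solve the problem for all $n\ge2$ by showing that there are no such
parameters; see Theorem \ref{th:several}. We do not obtain the list for $m=3$
and $2\le n<60$. In this range Theorem \ref{th:criterion} decides the
finiteness of any given irreducible representation, and only finitely many
primitive cases lie outside the two series; see Corollary \ref{cor:primitive}.

For $n=1$, the problem was solved in \cite{Sch} for $m=3$, and in \cite{Sa} and
\cite{CW} for $m\ge4$. For $n\ge2$, the earlier results that we know concern
special parameters or small rank. Four-point functions with equal integrable
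weights are treated in \cite{ST}, representations of the braid group on three
strands of dimension at most five in \cite{RT}, and related quantum
representations of mapping class groups in \cite{Kor}. The parameters proposed
in \cite{MPS} for the characters of the models $SU(2)_k$ and $SU(N)_1$ belong
to our first series, so finiteness was expected for them. For $m=3$ and
$n\ge2$, the differential equation is in general not rigid and its local
monodromies are not reflections. Thus the classification of finite reflection
groups, which is used for ${}_nF_{n-1}$ in \cite{BH}, is not available.

As in \cite{BH}, we test finiteness by the definiteness of an invariant
Hermitian form at all Galois conjugates of the parameters. This form is the
intersection form of twisted cycles, which is computed for Selberg integrals
in \cite{MY}. By the argument of \cite[Lemma 4.1]{GM}, it is diagonal in the
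local bases at two singular points. We deduce that a certain tridiagonal
operator with spectrum in $[-2,2]$ is self-adjoint. We then compare the
resulting upper bound for its entries with a lower bound for their Galois
averages, which we obtain by Smyth's method of auxiliary functions \cite{Sm}.

\section{Monodromy representation}
In this section, we state the known results that we need. We set
$$
\ex(z)=e^{2\pi\sqrt{-1}z},\qquad [z]=2\sin\pi z,\qquad
a_{m+1}=-a_1-\cdots-a_m-2(n-1)\rho,
$$
and $q=\ex(\rho)$, $\al_l=\ex(a_l)$ for $1\le l\le m+1$. Modulo $\Z$, the
number $a_{m+1}$ is the exponent of $u$ at $x_{m+1}=\infty$. We say that
$(a,\rho)$ is \emph{generic} if it is real and $1,a_1,\dots,a_m,\rho$ are
linearly independent over $\Q$.

The integrand of (\ref{eq:int}) defines a local system of rank one on the
space of unordered configurations of $n$ points in $\C-\{x_1,\dots,x_m\}$.
We define $\cM_n(a,\rho)$ as the action of the pure braid group on its $n$-th
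locally finite homology group. It has the same character as the monodromy of
the differential equation, so the two are equivalent when either is
irreducible.

\begin{fact}[\cite{La}, \cite{Ko}, \cite{Ma}, \cite{KY}, \cite{V}]
\label{fact:general}
\leavevmode
\begin{itemize}
\item[(i)] In a suitable basis, $\cM_n(a,\rho)$ is given by matrices over
$\Z[\al_1^{\pm1},\dots,\al_m^{\pm1},q^{\pm1}]$.
\item[(ii)] The eigenvalues of the circuit transformation $M_{il}$ around
$x_i=x_l$ are $(\al_i\al_l)^jq^{j(j-1)}$ $(0\le j\le n)$.
\item[(iii)] For generic parameters, a constant multiple $\cI$ of the
intersection form is a non-degenerate invariant Hermitian form.
\item[(iv)] Let the parameters be generic, let $I\subset\{1,\dots,m+1\}$
satisfy $3\le|I|\le m-1$, and let $1\le n'\le n$. Take a disc containing the
points $x_l$ $(l\in I)$ and none of the others. The restriction of
$\cM_n(a,\rho)$ to the braids in this disc contains
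$\cM_{n'}((a_l)_{l\in I},\rho)$, up to scalar factors of absolute value $1$.
\end{itemize}
\end{fact}

The subspace in (iv) is spanned by the cycles with $n'$ variables in the disc
and the other variables on a fixed arc joining two of the remaining points.
If $m+1\in I$, we first apply a M\"obius transformation. This changes the
integrand only by a factor depending on $x$ and by integral shifts of the
exponents.

Let $m=3$ and $x_1<x_2<x_3$. For $0\le j\le n$, let $\De_j$ be the cycle with
$j$ variables in $(x_1,x_2)$ and $n-j$ variables in $(x_3,\infty)$. Let $\De_j'$
be the cycle with $j$ variables in $(x_2,x_3)$ and $n-j$ variables in
$(-\infty,x_1)$. The connection coefficients between them are quantum
$6j$-symbols, that is, $q$-Racah polynomials.

\begin{fact}[\cite{V} with \cite{KR}; see also \cite{FFK}, \cite{Mi}]
\label{fact:connection}
Let $m=3$, and let the parameters be generic.
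\begin{itemize}
\item[(i)] The cycles $\De_j$ form a basis of eigenvectors of $M_{12}$, and the
cycles $\De_j'$ form one of $M_{23}$. Their eigenvalues are those with index
$j$ in Facts \ref{fact:general} {\rm(ii)}.
\item[(ii)] After multiplying these cycles by non-zero constants, we have
$\De_l'=\sum_{j=0}^nR_{jl}\De_j$, where
\begin{equation}\label{eq:racah}
R_{jl}={}_4\phi_3\left(
\begin{matrix}
q^{-j},\ \al_1\al_2q^{j-1},\ q^{-l},\ \al_2\al_3q^{l-1}\\
\al_2,\ \al_1\al_2\al_3q^{n-1},\ q^{-n}
\end{matrix};\ q,\ q\right).
\end{equation}
\end{itemize}
\end{fact}

\section{Intersection form}
Let $(a,\rho)$ be rational. Its \emph{conjugates} are the points $(ka,k\rho)$,
where $k$ is an integer prime to a common denominator of the parameters. A
unit modulo a divisor of this denominator can always be lifted to such a $k$,
and we do so without comment. By Facts \ref{fact:general} (i),
$\cM_n(ka,k\rho)$ is a Galois conjugate of $\cM_n(a,\rho)$.

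We say that $\cM_n(a,\rho)$ is \emph{stably unitary} if $(a,\rho)$ is rational
and each of its conjugates has a neighborhood in which the monodromy at every
generic point preserves a definite Hermitian form. By Facts
\ref{fact:general} (iv), this property passes to the representations
$\cM_{n'}((a_l)_{l\in I},\rho)$ described there.

\begin{lemma}\label{lem:stable}
Suppose that $\cM_n(a,\rho)$ is irreducible. If it is stably unitary, then its
image is finite. The converse holds for $n\ge2$.
\end{lemma}

\begin{proof}
Suppose that it is stably unitary. The traces are algebraic integers in a
fixed number field. By continuity, all their conjugates are bounded by the
rank. Thus there are finitely many traces, and the image is finite by
Burnside's theorem.

Suppose that the image is finite and $n\ge2$. Then $\al_i\al_l$ and
$(\al_i\al_l)^2q^2$ are roots of unity for $1\le i<l\le m$, so $(a,\rho)$ is
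rational. At every conjugate the representation is finite and irreducible.
Take a sequence of generic points tending to a conjugate, and scale the
matrices of $\cI$ to have norm $1$. Every limit of these matrices is a non-zero
invariant Hermitian form at the conjugate. It is definite by Schur's lemma.
Hence $\cI$ is definite at all generic points close enough to the conjugate.
\end{proof}

In the rest of this section and in the next one, let $m=3$. We put
$s=a_1+a_2$, $\sigma=a_1+a_2+a_3$, and for $0\le j\le n-1$
\begin{equation}\label{eq:B}
\begin{split}
B_j={}&[a_1+j\rho]\,[a_2+j\rho]\,[a_3+(n-1-j)\rho]\,[\sigma+(n-1+j)\rho]\\
&\times\frac{[(j+1)\rho]\,[(n-j)\rho]\,[s+(j-1)\rho]\,[s+(n+j)\rho]}
{[s+(2j-1)\rho]\,[s+2j\rho]^2\,[s+(2j+1)\rho]}.
\end{split}
\end{equation}
We always cancel the common factor $[s-\rho]$ for $j=0$, and the common factor
$[s+(2n-1)\rho]$ for $j=n-1$. The remaining sines are called the
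\emph{factors} of $B_j$. Those occurring in the denominators are $[s+i\rho]$
$(0\le i\le2n-2)$, and each occurs twice in total.

\begin{lemma}\label{lem:jacobi}
For generic parameters, the monodromy preserves a definite Hermitian form if
and only if $B_0,\dots,B_{n-1}>0$. In this case
\begin{equation}\label{eq:upper}
\sum_{j=0}^{n-1}\sqrt{B_j}\le n+1 .
\end{equation}
\end{lemma}

\begin{proof}
We define an operator $Y$ by
$$
Y\De_l'=2\cos\pi\big(a_2+a_3+(2l-1)\rho\big)\,\De_l'\qquad(0\le l\le n).
$$
The function $R_{jl}$ is an Askey--Wilson polynomial of degree $j$ in this
eigenvalue. By the three-term recurrence \cite[\S14.1]{KLS}, the matrix of $Y$
in the basis $\De_j$ is tridiagonal. With $\beta=\al_1\al_2$ and
$\kappa=e^{\pi\sqrt{-1}(a_2+a_3-\rho)}$, its off-diagonal entries are
\begin{align*}
Y_{j,j+1}&=\frac{(1-\al_2q^j)(1-\beta\al_3q^{n-1+j})(1-q^{j-n})(1-\beta q^{j-1})}
{\kappa(1-\beta q^{2j-1})(1-\beta q^{2j})},\\
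Y_{j+1,j}&=\frac{\kappa(1-q^{j+1})(1-\beta q^{n+j})(1-\al_3^{-1}q^{j+1-n})(1-\al_1q^j)}
{(1-\beta q^{2j})(1-\beta q^{2j+1})}.
\end{align*}
By $1-\ex(z)=-\sqrt{-1}\,e^{\pi\sqrt{-1}z}[z]$, we have
\begin{equation}\label{eq:product}
Y_{j,j+1}Y_{j+1,j}=B_j .
\end{equation}

Let $H$ be any non-degenerate invariant Hermitian form. The eigenvalues of
$M_{12}$ are distinct and of absolute value $1$, so the invariance gives
$H(\De_i,\De_j)=0$ for $i\ne j$. In the same way the $\De_l'$ are orthogonal.
Since the eigenvalues of $Y$ are real, $Y$ is self-adjoint for $H$. It follows
that
$$
B_j=|Y_{j+1,j}|^2\,\frac{H(\De_{j+1},\De_{j+1})}{H(\De_j,\De_j)} .
$$
Thus $H$ is definite if and only if all $B_j$ are positive. Since we can take
$H=\cI$, the first assertion follows.

Let $H$ be positive definite. In a suitable orthonormal basis, $Y$ is a real
symmetric tridiagonal matrix with off-diagonal entries $\sqrt{B_j}$. Its
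spectrum lies in $[-2,2]$. Evaluating its quadratic form at $(1,1,1,\dots)$ and
$(1,-1,1,\dots)$, we get
$$
\operatorname{tr}Y+2\sum_j\sqrt{B_j}\le2(n+1),\qquad
\operatorname{tr}Y-2\sum_j\sqrt{B_j}\ge-2(n+1).
$$
Their difference is (\ref{eq:upper}).
\end{proof}

\begin{proposition}\label{prop:positive}
Let $n\ge1$, and let $(a,\rho)$ be rational. Then $\cM_n(a,\rho)$ is stably
unitary if and only if, at every conjugate, no factor of any $B_j$ vanishes and
$B_0,\dots,B_{n-1}>0$. In this case {\rm(\ref{eq:upper})} holds at every
conjugate.
\end{proposition}

\begin{proof}
The sufficiency follows from Lemma \ref{lem:jacobi} by continuity. Suppose that
the representation is stably unitary. Then $B_j$ is positive and bounded at the
generic points near a conjugate. The factors $[(j+1)\rho]$ and $[(n-j)\rho]$ do
not vanish, by (\ref{eq:rho}). The arguments of the other factors are pairwise
non-proportional linear forms in $(a,\rho)$. If a simple factor vanished at the
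conjugate, then $B_j$ would take both signs near it. If only the squared factor
vanished, then $B_j$ would be unbounded. Hence no factor vanishes, and the
remaining assertions follow by continuity.
\end{proof}

Lemma \ref{lem:stable} and Proposition \ref{prop:positive} give the following
criterion.

\begin{theorem}\label{th:criterion}
Let $m=3$ and $n\ge2$. Assume {\rm(\ref{eq:rho})}, and suppose that
$\cM_n(a,\rho)$ is irreducible. Its image is finite if and only if $(a,\rho)$ is
rational and, at every conjugate, the numbers $B_0,\dots,B_{n-1}$ have no
vanishing factor and are positive.
\end{theorem}

\section{Finite monodromy in one variable}
Let $(a,\rho)$ be rational, and let $N$ be the denominator of $\rho$. By
(\ref{eq:rho}), we have $N>n$. By (\ref{eq:product}), each $B_j$ is a rational
function of $\al_1,\al_2,\al_3,q$ over $\Q$. Its values at the conjugates are
therefore its Galois conjugates.

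We denote the average over all conjugates by $\E$. For a non-zero algebraic
integer $z$, we have $\E\log|z|\ge0$. For $r\in\Q-\Z$, we put
$L(r)=\E\log|1-\ex(r)|$. Then $L(r)=(\log p)/\varphi(p^e)$ if the denominator of
$r$ is a prime power $p^e$, and $L(r)=0$ otherwise. In particular,
$0\le L(r)\le\log2$.

\begin{lemma}\label{lem:denominator}
If $s+i\rho\notin\Z$ for $0\le i\le2n-2$, then
$$
\varLambda=\sum_{i=0}^{2n-2}L(s+i\rho)\le\log(8n).
$$
\end{lemma}

\begin{proof}
Suppose that $Ns\notin\Z$. The sum of $L(s+i\rho)$ over $N$ consecutive integers
$i$ is $L(Ns)$. Since $2n-1<2N$, we have $\varLambda\le2\log2$.

Suppose that $Ns\in\Z$. Modulo $\Z$, the numbers $s+i\rho$ are $h\rho$, where $h$
runs through $2n-1$ consecutive integers not divisible by $N$. In particular
they are distinct. Let $N_p$ be the $p$-part of $N$. The denominator of $h\rho$
is a power of $p$ if and only if $N/N_p$ divides $h$. Let $c_p$ be the number of
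such $h$. We have $c_p+1\le N_p$.

The largest possible sum of $L$ over $c$ distinct non-zero elements of $p$-power
order in $\Q/\Z$ equals $\log(c+1)$ for $c=p^e-1$ $(e\ge0)$, and it is linear in
$c$ between these values. By concavity it is at most $\log(c+1)$. Hence
$$
e^{\varLambda}\le\prod_p(c_p+1).
$$
If at most one $c_p$ is non-zero, this product is at most $2n$. Otherwise choose
distinct primes $p,p'$ with $c_p\ge c_{p'}\ge1$, and put $K=N/(N_pN_{p'})$. The
other primes contribute at most $K$ to the product. If $c_p\ge2$, then
$(c_p-1)KN_{p'}\le2n-2$, and
$$
K(c_p+1)(c_{p'}+1)\le3(c_p-1)KN_{p'}<6n.
$$
If $c_p=c_{p'}=1$, then two distinct values of $h$ are multiples of $K$. Thus
$K\le2n-2$, and the product is at most $4K<8n$.
\end{proof}

\begin{lemma}\label{lem:aux}
For $b>0$, $b\ne1$, we have
$$
f(b)=b-1-\frac78\log b-\frac17\log|b^2-1|>0.105 .
$$
\end{lemma}

\begin{proof}
The function $f$ is convex on $(0,1)$ and on $(1,\infty)$. We have
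\begin{align*}
f'(0.65)<0<f'(0.66)&<0.01,& f(0.66)&>0.1052,\\
-0.01<f'(1.43)<0&<f'(1.44),& f(1.43)&>0.1107.
\end{align*}
The two minima lie in $[0.65,0.66]$ and $[1.43,1.44]$. The tangent lines at
$0.66$ and $1.43$ show that they exceed $0.1051$ and $0.1106$.
\end{proof}

The classification rests on the next proposition.

\begin{proposition}\label{prop:four}
If $n\ge60$ and $\cM_n(a,\rho)$ is stably unitary, then $B_j=1$ for at least four
indices $j$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:positive}, no factor vanishes and every $B_j$ is
totally positive. By (\ref{eq:product}), we can write $B_j=C_j/D_j$, where $C_j$
and $D_j$ are the products of the algebraic integers $1-\ex(r)$ corresponding to
the factors of the numerator and the denominator. We have
$\sum_j\E\log|D_j|=2\varLambda$. If $B_j\ne1$, then $C_j-D_j$ is a non-zero
algebraic integer. Hence
\begin{equation}\label{eq:norm1}
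\sum_{j:\,B_j\ne1}\E\log|B_j-1|\ge-2\varLambda .
\end{equation}
The numerators contain $[s+i\rho]$ once for each $i\ne n-1$ with
$0\le i\le2n-2$. Since $L\ge0$, we also have
\begin{equation}\label{eq:norm2}
\sum_j\E\log B_j\ge-\varLambda-L(s+(n-1)\rho)\ge-\varLambda-\log2 .
\end{equation}

Suppose that $B_j\ne1$ for at least $n-3$ indices. For these indices, we apply
Lemma \ref{lem:aux} to $b=\sqrt{B_j}$ at every conjugate. The other indices
contribute zero to $\sum(\sqrt{B_j}-1)$ and to $\sum\log B_j$. By
(\ref{eq:upper}), (\ref{eq:norm1}), and (\ref{eq:norm2}),
$$
1\ge\sum_j\E\big(\sqrt{B_j}-1\big)
\ge0.105\,(n-3)-\frac7{16}(\varLambda+\log2)-\frac27\varLambda .
$$
Lemma \ref{lem:denominator} yields
$$
0.105\,(n-3)\le1+\frac7{16}\log2+\frac{81}{112}\log(8n).
$$
For $n=60$, the left-hand side is $5.985$ and the right-hand side is less than
$5.77$. The left-hand side increases faster for $n\ge60$, so this is a
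contradiction.
\end{proof}

We now determine when $B_j=1$ holds so often. Put $b_l=a_l-\rho$
$(1\le l\le4)$ and
$$
v_\pm=\frac{b_1\pm b_2}2,\qquad w_\pm=\frac{b_3\pm b_4}2 .
$$
Note that $v_++w_+=-(n+1)\rho$. We define two monic quartic polynomials by
$$
P(z)=\prod_{r=v_+,v_-,w_+,w_-}(z-2\cos2\pi r),\qquad
Q(z)=(z^2-4)(z^2-4\cos^2\pi\rho).
$$
For $z=2\cos2\pi y$, we have
\begin{equation}\label{eq:PQ}
P(z)=\prod_r[y+r][y-r],\qquad Q(z)=[2y-\rho]\,[2y]^2\,[2y+\rho].
\end{equation}
Put $y_j=s/2+j\rho$ and $z_j=2\cos2\pi y_j$. Then $P(z_j)$ and $Q(z_j)$ are the
numerator and the denominator of (\ref{eq:B}) before cancellation.

We consider the following two series of parameters.
\begin{itemize}
\item[(I)] There are $\e_1,\dots,\e_4\in\{0,1\}$ with
$N=2n+\e_1+\e_2+\e_3+\e_4$, and a primitive $2N$-th root of unity $\xi$, such
that
$$q=\xi^2,\qquad \al_l=\xi^{2\e_l+1}\quad(1\le l\le4).$$
\item[(II)] We have $N=2n+1$ or $N=2n+3$, and three of $\al_1,\dots,\al_4$ are
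equal to $-q$.
\end{itemize}
In (II), the fourth is $-1$ or $-q^2$, respectively, since
$\al_1\al_2\al_3\al_4q^{2n-2}=1$. Both series are closed under conjugation.

\begin{lemma}\label{lem:series}
Let $n\ge2$. We have $P=Q$ if and only if the parameters belong to {\rm(I)} or
{\rm(II)}. In this case $\cM_n(a,\rho)$ is stably unitary.
\end{lemma}

\begin{proof}
Let $\xi$ be a square root of $q$. The equality $P=Q$ means that
$\ex(v_\pm),\ex(w_\pm)$ are $1,-1,\xi,-\xi$, up to order and the inversion of
each. We have $\ex(b_1)=\ex(v_+)\ex(v_-)$ and $\ex(b_2)=\ex(v_+)/\ex(v_-)$, and
similarly for $b_3,b_4$. After replacing $\xi$ by $-\xi$ if necessary, there are
two ways to divide the four values into the $v$-pair and the $w$-pair.

Suppose that the pairs are $\{1,-1\}$ and $\{\xi,-\xi\}$. Then three of the
$\ex(b_l)$ are $-1$, and the fourth is $-q^{\pm1}$. Their product is
$q^{-2n-2}$, so $N$ divides $2n+1$ or $2n+3$. The quotient is odd and less than
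$3$, since $N>n$. This gives (II).

Suppose that the pairs are $\{1,\xi\}$ and $\{-1,-\xi\}$. Then
$\ex(b_l)=\xi^{2\e_l-1}$ with $\e_l\in\{0,1\}$, and
$$
\ex(v_+)=\pm\xi^{\e_1+\e_2-1},\qquad \ex(w_+)=\mp\xi^{\e_3+\e_4-1}.
$$
Their product is $\xi^{-2n-2}$, so $\xi^\nu=-1$ for $\nu=2n+\sum\e_l$. Thus $\nu$
is an odd multiple of $N$, and $\xi^N=-1$. Since $\nu<3N$, we have $\nu=N$. This
gives (I). Conversely, the same formulas show that (II) and (I) lead to these
pairs.

Now let the parameters belong to (I) or (II). Then $s\equiv h\rho\pmod\Z$ for an
integer $h$ with $1\le h$ and $h+2n-2<N$. Indeed, $h=\e_1+\e_2+1$ in (I), and
$h=2$ or $h=N-2n$ in (II). Thus no factor of a denominator vanishes, and
$B_j=1$ for $0<j<n-1$. By (\ref{eq:PQ}),
$$
B_0=\lim_{y\to y_0}\frac{[2y-\rho]}{[y+s/2-\rho]},\qquad
B_{n-1}=\lim_{y\to y_{n-1}}\frac{[2y+\rho]}{[y+s/2+n\rho]},
$$
and each limit is $1$ or $2$. The same holds at every conjugate, so Proposition
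\ref{prop:positive} applies.
\end{proof}

\begin{theorem}\label{th:list}
Let $m=3$ and $n\ge60$. Assume {\rm(\ref{eq:rho})}, and suppose that
$\cM_n(a,\rho)$ is irreducible. Its image is finite if and only if the
parameters belong to {\rm(I)} or {\rm(II)}. The ``if'' part holds for all
$n\ge2$.
\end{theorem}

\begin{proof}
The ``if'' part follows from Lemmas \ref{lem:series} and \ref{lem:stable}.
Suppose that the image is finite. By Lemma \ref{lem:stable} and Proposition
\ref{prop:four}, we have $P(z_j)=Q(z_j)$ for four indices $j$. The points $z_j$
are distinct, since
$$
z_j-z_l=-[s+(j+l)\rho]\,[(j-l)\rho]\ne0\qquad(0\le l<j\le n-1)
$$
by Proposition \ref{prop:positive} and (\ref{eq:rho}). As $\deg(P-Q)\le3$, we
have $P=Q$. Lemma \ref{lem:series} completes the proof.
\end{proof}

\begin{cor}\label{cor:primitive}
Let $m=3$. Up to integral shifts of the parameters, only finitely many
$(n,a,\rho)$ with $n\ge2$ satisfy {\rm(\ref{eq:rho})}, lie outside {\rm(I)} and
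{\rm(II)}, and have a finite irreducible primitive monodromy group.
\end{cor}

\begin{proof}
By Theorem \ref{th:list}, we have $n<60$. An abelian normal subgroup of a
primitive group consists of scalars. By Jordan's theorem, the order of the
projective monodromy group is therefore bounded. By Facts \ref{fact:general}
(ii), so are the orders of $\al_i\al_l$ and $q^2$, and hence those of $\al_l$
and $q$.
\end{proof}

\begin{remark}\label{rem:weil}
Irreducible cases occur in arbitrarily large rank. Take (I) with
$(\e_l)=(0,0,0,1)$ and $N=2n+1\ge5$ prime. Both $M_{12}$ and $M_{23}$ have the
distinct eigenvalues $q^{j^2}$ $(0\le j\le n)$. Hence their eigenvectors and the
operator $Y$ extend to these parameters, and $Y$ is a polynomial in $M_{23}$.
An invariant subspace is spanned by eigenvectors of $M_{12}$ and is stable
under $Y$. Since all $B_j\ne0$, the representation is irreducible. It is
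primitive, because modulo scalars it is generated by elements of prime order
$N>n+1$.

The Askey--Wilson parameters in (\ref{eq:racah}) are now $(1,\xi,-1,-\xi)$. This
is the case of Chebyshev polynomials, so $R_{jl}=\cos(2\pi\rho jl)$. Thus
$M_{12}$ is the multiplication by $q^{j^2}$ on the even functions on $\F_N$, and
$M_{23}$ is its conjugate by the finite Fourier transform. Projectively, we get
the even Weil representation of $PSL_2(\F_N)$.
\end{remark}

\section{Finite monodromy in several variables}
We reduce the case $m\ge4$ to Proposition \ref{prop:positive} for $n=1$ and
$n=2$. For a triple $(a_1,a_2,a_3)$ with entries in $(0,1)$, the condition
$B_0>0$ for $n=1$ is
\begin{equation}\label{eq:one}
a_1+a_2+a_3\in(0,1)\cup(2,3).
\end{equation}
For a triple $(y,y,z)$ with $y,z>0$ and $2y+z<1$, and for $0<|\rho|<1/2$, the
conditions $B_0>0$ and $B_1>0$ for $n=2$ are
\begin{align}
[z+\rho]\,[2y+z+\rho]\,[2y+\rho]\,[2y+2\rho]&>0,\label{eq:two0}\\
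[2y+\rho]\,[2y+z+2\rho]&>0.\label{eq:two1}
\end{align}
In this section, we take the representative of $\rho$ modulo $\Z$ in
$(-1/2,1/2)$ at every conjugate.

\begin{lemma}\label{lem:equal}
Let $y$ be $1/4$, $1/6$, or $3/10$, and suppose that $\cM_2((y,y,y),\rho)$ is
stably unitary. Then either $y=\rho=1/6$, or $y=3/10$ and $30\rho$ is a non-zero
integer with $-13\le30\rho\le1$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:interval}
-\frac{3y}2<\rho<\frac{1-3y}2 .
\end{equation}
The end points are excluded by (\ref{eq:two1}) with $z=y$. If $3y+2\rho>1$, then
(\ref{eq:two1}) gives $2y+\rho>1$, and the four signs in (\ref{eq:two0}) are
$+,-,-,-$. If $3y+2\rho<0$, then (\ref{eq:two1}) gives $2y+\rho<0$, and the
signs are $-,+,-,-$ because $3y\ge1/2$. Both contradict (\ref{eq:two0}).

Let $d$ be the denominator of $y$, which is even. The conjugates with
$k\equiv1\pmod d$ fix $y$. By (\ref{eq:interval}), their points $\ex(k\rho)$ lie
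in one open half circle. Let $p$ be a prime such that the $p$-part of the
denominator $N$ of $\rho$ does not divide $d$. We vary $k$ only at $p$. If
$p^2\mid N$, we obtain all vertices of a regular $p$-gon, which is impossible.
Otherwise $p\nmid d$, and we obtain all vertices but one; this forces $p=3$.
Hence $N$ divides $12$, $6$, or $30$ for $y=1/4$, $1/6$, or $3/10$,
respectively.

We have $\rho\ne-y$ by (\ref{eq:two0}). For $y=1/4$, this leaves
$12\rho=-4,-2,-1,1$, and the conjugate with $k=5$ violates (\ref{eq:interval})
in each case. The assertions for $y=1/6$ and $y=3/10$ follow from
(\ref{eq:interval}).
\end{proof}

Let $\mathcal S$ be the set of fractions in $(0,1)$ with denominator at most
$5$, that is,
$$
60\,\mathcal S=\{12,15,20,24,30,36,40,45,48\}.
$$

\begin{lemma}\label{lem:five}
Let $a_1,\dots,a_5\in(0,1)$, and suppose that $\cM_1$ is stably unitary for
every triple of them. After replacing all $a_l$ by $1-a_l$ if necessary, the
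following hold.
\begin{itemize}
\item[(i)] Every triple has sum less than $1$, and every pair has sum in
$\mathcal S$.
\item[(ii)] Three of the $a_l$ have a common value
$y\in\{1/4,\,1/6,\,1/10,\,3/10\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The sums of two triples with two common members differ by less than $1$. By
(\ref{eq:one}), all sums of triples are less than $1$, or all are greater
than $2$. We may assume the former.

For each triple, $\cM_1$ is the monodromy of Gauss's equation. It is
irreducible, since the three exponents and their sum are not integers. It is
finite by Lemma \ref{lem:stable}. The projective orders of its three local
monodromies are the denominators of the three sums of pairs. By the
classification of the finite subgroups of $PGL_2(\C)$, they are all at most $5$,
or two of them are $2$. Suppose that $a_1+a_2\notin\mathcal S$. Then
$a_1+a_l=a_2+a_l=1/2$ for $l=3,4,5$. Thus $a_3=a_4=a_5$, and this triple gives
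$2a_3\in\mathcal S$. This contradicts $a_1+a_2=1-2a_3$, and (i) follows.

Suppose that no value occurs three times. Any four of the numbers,
$c_1\le c_2\le c_3\le c_4$, then satisfy $c_1<c_3$ and $c_2<c_4$. In
$$
(c_1+c_2)+(c_3+c_4)=(c_1+c_3)+(c_2+c_4)=(c_1+c_4)+(c_2+c_3),
$$
the first decomposition of the total differs from the other two. The only
numbers with two decompositions as a sum of two elements of $\mathcal S$ are
$$
1,\qquad \frac45=\frac15+\frac35=\frac25+\frac25,\qquad
\frac65=\frac25+\frac45=\frac35+\frac35 .
$$
The last two totals force the quadruple to be
$(\frac1{10},\frac1{10},\frac3{10},\frac3{10})$ and
$(\frac15,\frac15,\frac25,\frac25)$, respectively. The five numbers take at
least three values, so all three totals occur. But two quadruples have three
members in common, which is a contradiction.

Hence some value $y$ occurs three times, with $2y\in\mathcal S$ and $3y<1$. The
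values $y=1/8$ and $y=1/5$ have the conjugates $3/8$ and $2/5$, which violate
(\ref{eq:one}). The remaining values are those in (ii).
\end{proof}

\begin{theorem}\label{th:several}
Let $m\ge4$ and $n\ge2$, and assume {\rm(\ref{eq:rho})}. If $\cM_n(a,\rho)$ is
irreducible, then its image is infinite.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:stable}, it suffices to show that $\cM_n(a,\rho)$ is not
stably unitary. Suppose that it is. By Facts \ref{fact:general} (iv), we may
assume that $m=4$. By the same fact, $\cM_1$ and $\cM_2$ are stably unitary for
every triple of $a_1,\dots,a_5$. In particular no $a_l$ is an integer, and we
take representatives in $(0,1)$. They satisfy
\begin{equation}\label{eq:sum}
a_1+\cdots+a_5+2(n-1)\rho\in\Z .
\end{equation}
By Lemma \ref{lem:five}, after passing to a conjugate and renumbering, we have
$a_1=a_2=a_3=y\in\{1/4,1/6,3/10\}$; note that $1/10$ is conjugate to $3/10$.
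Since $3y<1$, assertion (i) of that lemma holds at every conjugate fixing $y$.
By Lemma \ref{lem:equal}, there are two cases.

Suppose that $y=\rho=1/6$, and let $z$ be $a_4$ or $a_5$. By (\ref{eq:two1}), we
have $z<1/3$ at every conjugate with $k\equiv1\pmod6$. Since
$z+1/6\in\mathcal S$, the number $z$ is $1/30$, $1/12$, $7/30$, or $1/6$. The
first three have the conjugates $13/30$, $7/12$, and $19/30$, for $k=13,7,7$.
Hence all five exponents are $1/6$. Then (\ref{eq:sum}) says that $6$ divides
$2n+3$, which is absurd.

Suppose that $y=3/10$ and $h=30\rho\in\Z$. For $z=a_4,a_5$, we have $z<2/5$ and
$z+3/10\in\mathcal S$, so $30z\in\{1,3,6,9,11\}$. By (\ref{eq:sum}), the integer
$30(a_4+a_5)$ is odd. Thus one of $a_4,a_5$ is $1/5$. For the triple
$(3/10,3/10,1/5)$, Lemma \ref{lem:equal}, (\ref{eq:two0}), and (\ref{eq:two1})
give
$$
h\in\{1,-1,-2,-3,-4,-5,-10,-11\}.
$$
The conjugation with $k=11$ fixes the triple, so $11h$ belongs to this set
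modulo $30$. This leaves $h=-1,-3,-11$. It exchanges $-1$ and $-11$, so we may
assume that $h=-1$ or $h=-3$. The conjugation with $k=7$ now gives the triple
$(1/10,1/10,2/5)$, with $\rho=-7/30$ or $\rho=3/10$. The left-hand side of
(\ref{eq:two1}) is then
$$
\Big[-\frac1{30}\Big]\Big[\frac2{15}\Big]\qquad\text{or}\qquad
\Big[\frac12\Big]\Big[\frac65\Big].
$$
Both are negative, which is a contradiction.
\end{proof}

\end{document}
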